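\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\swapnumbers
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}[defn]{Remark}
\newtheorem{defn-prop}[defn]{Definition-Proposition}
\newtheorem{wv}[defn]{Witt vectors}
\newtheorem{lf}[defn]{Logarithmic forms}
\newtheorem{gm}[defn]{The ghost map}
\newtheorem{mkt}[defn]{Standard facts}
\newtheorem{rz}[defn]{The residue in characteristic zero}
\newtheorem{cs}[defn]{Cycles and symbols}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem*{thmwn}{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{prop}[defn]{Proposition}
\numberwithin{equation}{defn}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\V}{\mathrm{V}}
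\newcommand{\R}{\mathrm{R}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\gh}{\mathrm{gh}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Th}{\mathrm{TH}^n(k,n;m)}
\newcommand{\ul}{\underline}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Additive Chow Groups via Milnor $K$-Theory]
{Additive Chow Groups and the de Rham-Witt Complex\\ via\\ Milnor $K$-Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R\"ulling proved that the additive higher Chow groups of zero cycles over a field $k$ form the
generalized de Rham-Witt complex:
\[\Th\cong\W_m\Omega^{n-1}_k,\qquad n,m\ge 1.\]
We give a short proof, which is the same in all characteristics. Of the de Rham-Witt complex it
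uses only the defining relations. The trace, the residues and the residue theorem for Witt
differentials are replaced by a single symbol $K^M_n(k((t)))\to\W_m\Omega^{n-1}_k$, defined by its
ghost components. The trace is obtained afterwards, as a corollary.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Bloch's higher Chow group $\mathrm{CH}^n(k,n)$ of a field $k$ is generated by the closed points of
$(\PP^1\setminus\{0,1,\infty\})^n$, with relations coming from curves. By Nesterenko-Suslin
\cite{NeSu89} and Totaro \cite{To92} it is the Milnor $K$-group of $k$, which we denote by $K_n(k)$.
Bloch and Esnault \cite{BlEs03} added a coordinate $t\in\Gm$ and admitted only curves satisfying a
modulus condition at $t=0$. For modulus $2$ and $1/6\in k$ they obtained the absolute K\"ahler
differentials. The groups $\Th$ with modulus $(m+1)$ were determined by R\"ulling
\cite{Ru05}, \cite{Ru07} in terms of the de Rham-Witt complex of Hesselholt-Madsen \cite{HeMa01}.

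\begin{thmwn}
Let $k$ be a field. The groups $\Th$, $n,m\ge1$, form a restricted Witt complex over $k$, and the
canonical map
\[\vartheta:\W_m\Omega^{n-1}_k\longrightarrow\Th\]
is an isomorphism. Its inverse sends a closed point $z$ with coordinates $(a,b_1,\ldots,b_{n-1})$ to
$\Tr_{k(z)/k}\bigl([a]^{-1}\dlog[b_1]\cdots\dlog[b_{n-1}]\bigr)$.
\end{thmwn}

In \cite{Ru05} the characteristic is different from $2$. We shall not need this, but we claim no
novelty for the statement, which is used for all fields in \cite{Pa25}, for instance.

R\"ulling defines the inverse by the last formula, and most of his work goes into justifying this
definition. He decomposes the de Rham-Witt complex into $p$-typical parts. Using structure theorems
from \cite{Il79}, \cite{HeMa04} and \cite{LaZi04}, he constructs a trace for arbitrary finite field
extensions and a residue at every point of a curve. He then proves a residue theorem (extended to
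non-smooth regular curves in the erratum to \cite{Ru07}) and shows that the modulus condition removes
the poles over $t=0$.

None of these steps occurs below. We use two maps
\[\Th\stackrel{\delta}{\longleftarrow}K_n(k(t))\stackrel{\rho}{\longrightarrow}\W_m\Omega^{n-1}_k.\]
The first is given by the tame symbols at the points of $\Gm$. The second depends only on the
expansions at $t=0$: after lifting to characteristic zero, the $s$-th ghost component of
$\rho\{f_1,\ldots,f_n\}$ is the residue of $-t^{-s}\dlog f_1\cdots\dlog f_n$. By Milnor's exact
sequence, $\rho$ induces a map $\theta$ on zero cycles. The boundary of a curve comes from a norm in
$K_n(k(t))$, and the modulus condition places this norm in the $(m+1)$-st step of the unit filtration
at $t=0$, where $\rho$ vanishes. So $\theta$ is defined on $\Th$. It is then compared with $\vartheta$
on two explicit families of generators.

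Several ideas are taken from earlier work. The Witt complex structure on cycles, and its verification
through Milnor $K$-theory, are R\"ulling's. The relation between de Rham-Witt forms and the unit
filtration goes back to Bloch \cite{Bl77}. The closest work is that of R\"ulling and Saito
\cite{RuSa18}, who map cycles with modulus to relative Milnor $K$-theory and identify
$\W_m\Omega_k^{n-1}$ with $U^1K_n(k((t)))/U^{m+1}K_n(k((t)))$. Their comparison with $\Th$ takes the
theorem above as an input, as does Park's \cite{Pa25}. The related theorem of Koizumi and Miyazaki
\cite{KoMi23} relies on transfers for Witt differentials. Defining a residue by ghost components and
universal lifts is Witt's method \cite{Wi36}; see \cite{GoOs15} for iterated Laurent series. That
norms respect the unit filtration is a theorem of Kato \cite{Ka83}, and Morrow \cite{Mo12} gave an
elementary proof.

We prove everything we need from this list. Apart from the basic properties of Witt vectors and of
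cycles, we quote only the facts on Milnor $K$-theory in \ref{facts} and the theorem of
Nesterenko-Suslin and Totaro.

In section 1 we show that identities in the de Rham-Witt complex of a field can be checked on the
ghost components of a lifting. Section 2 treats the unit filtration, and in section 3 we construct
$\rho$. The theorem is proved in section 4, as theorem \ref{main} and corollary \ref{trace}.

\section{The de Rham-Witt Complex and its Ghost Map}

In this section we recall the definition of the de Rham-Witt complex, give additive generators, and
show that the kernel of the ghost map of a lifting of $k$ maps to zero over $k$.

Rings are commutative with $1$, and differential graded algebras (dga's) are graded commutative.
Throughout, $k$ is a field.

\begin{wv}
The additive group of the ring $\W_m(A)$ of big Witt vectors of length $m$ over $A$ is
$(1+tA[[t]])/(1+t^{m+1}A[[t]])$, and $\V_r[a]$ is the class of $1-at^r$. The ghost component
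$\gh_s(\V_r[a])$ is $ra^{s/r}$ if $r\mid s$, and $0$ otherwise. The $t$-adic filtration of $\W_m(A)$
has graded pieces $A$. Hence an integer which is invertible in $A$ is invertible in $\W_m(A)$, and if
a subset $M$ spans $A$ additively, then the $\V_r[a]$ with $r\le m$ and $a\in M$ span $\W_m(A)$.
\end{wv}

\begin{defn}[\cite{Ru05}]\label{witt}
A \emph{restricted Witt complex} over a ring $A$, from now on simply a \emph{Witt complex}, consists
of a projective system of dga's $(E_m,\R)_{m\ge1}$, graded ring homomorphisms
$\F_r:E_{rm+r-1}\to E_m$, graded additive maps $\V_r:E_m\to E_{rm+r-1}$ $(r\ge 1)$, and ring
homomorphisms $\lambda:\W_m(A)\to E_m^0$ commuting with $\R$, $\F_r$ and $\V_r$. Omitting $\lambda$
from the notation, one requires
\begin{enumerate}
\item[(i)] $\R\F_r=\F_r\R^r$, \ $\R^r\V_r=\V_r\R$, \ $\F_1=\V_1=\id$, \ $\F_r\F_s=\F_{rs}$, \
           $\V_r\V_s=\V_{rs}$;
\item[(ii)] $\F_r\V_r=r$, \ and $\F_r\V_s=\V_s\F_r$ for $(r,s)=1$;
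\item[(iii)] $\V_r(\F_r(x)y)=x\V_r(y)$;
\item[(iv)] $\F_rd\V_r=d$, \ $d\F_r=r\F_rd$, \ $\V_rd=rd\V_r$;
\item[(v)] $\F_rd[a]=[a]^{r-1}d[a]$ for $a\in A$.
\end{enumerate}
A structure defined by operations and equations has an initial object. Here it is the
\emph{de Rham-Witt complex} $\W_\bullet\Omega_A$ (see also remark \ref{HM}). Elements such as
$\V_r[a]$ exist compatibly on all levels, and we do not indicate the level when computing with them.
\end{defn}

\begin{lf}
For $b\in A^\times$ put $\dlog[b]=[b]^{-1}d[b]$. By (v) this form is fixed by every $\F_r$. It is
closed and has square zero, because $d[b]\,d[b]=d\F_2d[b]=2\F_2dd[b]=0$. For a subgroup
$M\subset A^\times$ let $\bigwedge M$ be its exterior algebra over $\Z$, and write $\ul b$ for $b\in M$
viewed in $\bigwedge^1M$. Then $\ul b\mapsto\dlog[b]$ makes every Witt complex over $A$ a
$\bigwedge M$-algebra, and $d$, $\F_r$, $\V_r$ commute with right multiplication by $\bigwedge M$.
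\end{lf}

\begin{lem}\label{gen}
Let $M\subset A^\times$ be a subgroup which spans $A$ additively, for example $M=A^\times$ with $A$
local. Then $\W_m\Omega_A$ is spanned by the elements
\[\V_r[a]\cdot\xi,\qquad d\V_r[a]\cdot\xi\qquad(r\le m,\ a\in M,\ \xi\in\textstyle\bigwedge M).\]
\end{lem}

\begin{proof}
Let $E_m$ be their span. It contains $w\xi$ and $dw\cdot\xi$ for all $w\in\W_m(A)$. We have
$\R E_{m+1}=E_m$, and $E$ is stable under $d$ and the $\V_s$. Let $p$ be a prime. If $p\mid r$, then
$\F_pd\V_r=d\V_{r/p}$. Otherwise write $ip+jr=1$; then (iv) gives
\begin{equation}\label{FdV}
\F_pd\V_r=i\,d\F_p\V_r+j\,\F_p\V_rd.
\end{equation}
As $d[a]=[a]\ul a$, it follows that $E$ is stable under all $\F_s$. It is stable under multiplication
by $[a]$, by $\V_r[a]$ and by $d\V_r[a]$, as one sees successively from
\[[a]\,dw=d([a]w)-[a]w\ul a,\qquad \V_r[a]\cdot x=\V_r([a]\F_rx),\qquad dw\cdot x=d(wx)-w\,dx.\]
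So $E$ is a Witt subcomplex of the initial Witt complex, and therefore equal to it.
\end{proof}

\begin{gm}
Let $\Omega_{A\otimes\Q}$ be the algebra of absolute differential forms. The products
$\prod_{s=1}^m\Omega_{A\otimes\Q}$ form a Witt complex over $A$, the \emph{ghost complex}, with
$\lambda=(\gh_s)_s$ and
\[(d\omega)_s=\tfrac1s\,d\omega_s,\qquad(\F_r\omega)_s=\omega_{rs},\qquad
  (\V_r\omega)_s=\begin{cases}r\omega_{s/r}&\text{if }r\mid s,\\0&\text{otherwise.}\end{cases}\]
The relations (i)--(v) are immediate. We obtain a map
$\gh:\W_m\Omega_A\to\prod_{s=1}^m\Omega_{A\otimes\Q}$, natural in $A$, with $\gh_s(\dlog[b])=\dlog b$.
\end{gm}

By a \emph{lifting of $k$} we mean a local homomorphism $\pi:A\to k$, not necessarily surjective,
where $A$ is the localization at a prime ideal of a polynomial ring over $\Z$ in some set of
variables. The next proposition replaces the injectivity of the ghost map on the relative de Rham-Witt
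complex (\cite[Corollary 2.18]{LaZi04}; see also \cite{CuDe15}). Treating one monomial at a time is
the idea behind Deligne's complex of integral forms \cite[I.2]{Il79}.

\begin{prop}\label{ghost}
Let $\pi:A\to k$ be a lifting and $\omega\in\W_m\Omega_A$. If $\gh(\omega)=0$, then $\pi(\omega)=0$
in $\W_m\Omega_k$.
\end{prop}

\begin{proof}
For each variable $x$, one of $x$ and $1+x$ is a unit in $A$. So $A$ is a localization of the group
ring $\Z[M]$ of a free abelian group $M$. By lemma \ref{gen}, the Leibniz rule and the formula
$\V_r[a/h]=[h]^{-1}\V_r[ah^{r-1}]$, there is an $h\in A^\times$ such that $[h]\omega$ comes from
$\W_m\Omega_{\Z[M]}$. Since $\Omega_{\Q[M]}=\Q[M]\otimes\bigwedge M$ injects into
$\Omega_{A\otimes\Q}$, we may replace $A$ by $\Z[M]$.

In both the ghost complex and $\W_\bullet\Omega_k$ we have
\begin{equation}\label{dV1}
d\V_g(1)=0\quad\text{for all }g\ge1.
\end{equation}
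For $g$ invertible this follows from $g\,d\V_g(1)=\V_g(d1)=0$. If $k$ has characteristic $p>0$, use
in addition $\V_p(1)=p$, that is, $1-t^p=(1-t)^p$.

\emph{Claim. Let $a\in M$ and $\xi,\eta\in\bigwedge M$ with $r\xi+\ul a\eta=0$. Then
$\V_r[a]\cdot\xi+d\V_r[a]\cdot\eta$ vanishes in every Witt complex over $\Z[M]$ satisfying
\eqref{dV1}.}

Write $r=gs$ and $a=b^g$, with $b\in M$ and $g$ maximal. Then $s\xi+\ul b\eta=0$. No prime factor of
$s$ divides $\ul b$, so there are $u\in\Z$ and a homomorphism $\phi:M\to\Z$ with $us+\phi(b)=1$.
Contraction with $\phi$, denoted by $\iota$, satisfies $\phi(b)\eta=\iota(\ul b\eta)+\ul b\,\iota\eta$.
With $\zeta=u\eta-\iota\xi$ we get
\[\eta=s\zeta+\ul b\,\iota\eta,\qquad\text{and hence}\qquad\xi=-\ul b\zeta.\]
Put $w=\V_r[a]=\V_s(\V_g(1)[b])$. By (iv) and \eqref{dV1} we have $s\,dw=w\ul b$, and applying $d$
gives $dw\cdot\ul b=0$. Thus $dw\cdot\eta=w\ul b\zeta=-w\xi$, which is the claim.

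By lemma \ref{gen} we can write
\[\omega=\sum_{r\le m}\sum_{a\in M}\tau_{r,a},\qquad
  \tau_{r,a}=\V_r[a]\cdot\xi_{r,a}+d\V_r[a]\cdot\eta_{r,a}.\]
Assume inductively that $\gh$ and $\pi$ kill all $\tau_{s,a}$ with $s<r$. Since $\gh_r$ kills those
with $s>r$,
\[0=\gh_r(\omega)=\sum_{a\in M}a\otimes(r\xi_{r,a}+\ul a\eta_{r,a}).\]
So each bracket vanishes, and by the claim $\gh$ and $\pi$ kill all $\tau_{r,a}$.
\end{proof}

\begin{rmk}\label{HM}
The complex $H$ of \cite{HeMa01} is initial among Witt complexes indexed by all truncation sets $S$.
It agrees with ours over $k$ for formal reasons. The map $\W_m\Omega_k\to H_{\{1,\ldots,m\}}$ is onto,
since both dga's are generated by $\W_m(k)$. Let $I_S\subset\W_m\Omega_k$ be the differential graded
ideal generated by the $\V_s[a]$, $s\notin S$. Formula \eqref{FdV} and the identity
$\V_r(x\,dy)=\V_r(x)\,d\V_r(y)$ give $\F_rI_S\subset I_{S/r}$ and $\V_rI_{S/r}\subset I_S$. Hence
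$S\mapsto\varprojlim_m\W_m\Omega_k/I_S$ is a Witt complex in the sense of \cite{HeMa01}. As
$I_{\{1,\ldots,m\}}=0$ on level $m$, the map which it receives from $H$ provides a left inverse.
\end{rmk}

\section{The Unit Filtration on Milnor $K$-Theory}

In this section we give generators for the Milnor $K$-groups modulo a step of the unit filtration, and
we show that the filtration is respected by norms.

\begin{mkt}\label{facts}
References are \cite{Mi70}, \cite{BaTa73} and \cite{Ka80}; see also \cite[Chapter 7]{GiSz06} and
\cite[\S1]{Ro96}. The Milnor ring $K_*(F)$ of a field $F$ is graded commutative, and
$\{a,a\}=\{a,-1\}$. A normalized discrete valuation $v$ has a tame symbol $\partial_v$, determined by
$\partial_v\{f,u_2,\ldots,u_n\}=v(f)\{\bar u_2,\ldots,\bar u_n\}$ for units $u_i$. In particular
$\partial_v(\{u\}\beta)=-\{\bar u\}\partial_v\beta$ for a unit $u$, and this is zero if $\bar u=1$. A
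finite extension $L/F$ has a norm $\Nm_{L/F}$. Norms are transitive and $K_*(F)$-linear; they are the
degree on $K_0$ and the usual norm on $K_1$. Furthermore:
\begin{enumerate}
\item[(a)] The sequence
 $0\to K_n(F)\to K_n(F(t))\xrightarrow{(\partial_P)}\bigoplus_{P}K_{n-1}(F(P))\to0$ is exact, where
 $P$ runs over the closed points of $\mathbb A^1_F$.
\item[(b)] $\sum_{P\in\PP^1_F}\Nm_{F(P)/F}\circ\partial_P=0$ on $K_n(F(t))$.
\item[(c)] For $L/F(t)$ finite,
 $\partial_P\circ\Nm_{L/F(t)}=\sum_{v|P}\Nm_{F(v)/F(P)}\circ\partial_v$.
\item[(d)] Let $L/F$ be finite and $E/F$ arbitrary. For $\beta\in K_n(L)$, the image of
 $\Nm_{L/F}\beta$ in $K_n(E)$ is $\sum_il_i\Nm_{L_i/E}\beta$, where the $L_i$ are the residue fields
 and the $l_i$ the lengths of the local factors of $L\otimes_FE$.
\end{enumerate}
\end{mkt}

\begin{defn}\label{U}
Let $F$ be a field with a real valuation $v$, and let $c>0$. We write $U^c=U^cK_*(F)$ for the ideal
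generated by the $\{1-a\}$ with $v(a)\ge c$. Fields of rational functions or Laurent series in $t$
carry the $t$-adic valuation, with $v(t)=1$.
\end{defn}

Let $a,b\ne0,1$ and $ab\ne1$. The elements $(1-a)/(1-ab)$ and $a(1-b)/(1-ab)$ have sum $1$. Expanding
their symbol gives the well-known identity
\begin{equation}\label{star}
\{1-a,1-b\}=\Bigl\{1-ab,\ \frac{a(1-b)}{a-1}\Bigr\}.
\end{equation}
Thus $\{1-a,1-b\}\in U^c$ whenever $v(ab)\ge c$. In particular $U^c\cdot U^{c'}\subset U^{c+c'}$.

For a ring $A$ put $G(A)=t^\Z\cdot A[[t]]^\times$. The elements $bt^i$ with $b\in A^\times$, $i\in\Z$
are called \emph{monomials}, and a symbol is \emph{monomial} if all its entries are.

\begin{lem}\label{Kgen}
Let $A$ be a local subring of a field $Q$, and let $F$ be $Q(t)$ or $Q((t))$. Modulo $U^{m+1}$, every
symbol in $K_n(F)$ with entries in $G=F\cap G(A)$ is a $\Z$-linear combination of monomial symbols and
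of symbols
\begin{equation}\label{basic}
\{1-at^r,b_2,\ldots,b_n\},\qquad\{t,1-at^r,b_3,\ldots,b_n\}\qquad(a,b_i\in A^\times,\ 1\le r\le m).
\end{equation}
\end{lem}

\begin{proof}
Put $G_r=F\cap(1+t^rA[[t]])$ for $r\ge1$. The group $G$ is generated by $G_1$ and the monomials, so it
suffices to treat symbols with first entry in some $G_r$. We use descending induction on $r$, the case
$r=m+1$ being trivial. Since $A$ is spanned by its units, $G_r$ is generated by $G_{r+1}$ and the
$1-at^r$ with $a\in A^\times$. So we may assume that the first entry is $1-at^r$ and that every other
entry is a monomial or lies in $G_1\setminus\{1\}$. If one of them lies in $G_1\setminus\{1\}$, then
\eqref{star} gives a symbol with entries in $G$ and first entry in $G_{r+1}$. If all are monomials,
expand and use $\{t,t\}=\{t,-1\}$.
\end{proof}

\begin{prop}[{\cite[Proposition 2]{Ka83}, cf.\ \cite{Mo12}}]\label{norm}
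Let $E$ be complete for a discrete valuation $v$, and extend $v$ to an algebraic closure of $E$. Then
$\Nm_{L/E}(U^cK_n(L))\subset U^cK_n(E)$ for every finite extension $L/E$ and all $c>0$.
\end{prop}

\begin{proof}
We use induction on $e=[L:E]$, and may assume $e>1$. Consider $\{1-a\}\beta$, where $v(a)\ge c$ and
$\beta$ is a symbol. Its norm to $E(a)$ is $\{1-a\}\Nm_{L/E(a)}\beta$, so by induction we may assume
$L=E(a)$. Let $f=\prod_j(Y-a_j)\in E[Y]$ be the minimal polynomial of $a$. Then $v(a_j)\ge c$ for
all $j$. Put
\[h=f/Y^e=\prod_j(1-a_j/Y).\]
Lift the entries of $\beta$ to polynomials of degree $<e$, obtaining $\tilde\beta\in K_{n-1}(E(Y))$.
The tame symbol of $\{h,1-Y\}\tilde\beta$ at the point $f=0$ is $\{1-a\}\beta$. By \ref{facts}(b) it
suffices to show that the norms of all its other tame symbols lie in $U^c$.

At $Y=0$ and $Y=\infty$ the tame symbol vanishes, since $1-Y$, respectively $h$, has the value $1$
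there. At $Y=1$ it is a multiple of $\{h(1)\}\in U^c$. At any remaining point $Y=b$ it equals
\[\{h(b),1-b\}\cdot\partial_b\tilde\beta,\]
which is zero unless $[E(b):E]<e$. By induction we only have to see that $\{h(b),1-b\}\in U^c$. This
is clear if $v(b)\ge c$. Otherwise $v(1-h(b))\ge c-v(b)$, and \eqref{star} applies.
\end{proof}

\section{A Residue Symbol}

In this section we construct the map $\rho$, following the pattern of Witt's residue vector
\cite{Wi36}. We fix $n,m\ge1$.

\begin{rz}\label{res}
For a ring $A$ consider the dga of formal series
\[\sum_{s\ge0}t^s\Bigl(\alpha_s+\frac{dt}t\,\beta_s\Bigr),\qquad\alpha_s,\beta_s\in\Omega_{A\otimes\Q},\]
with termwise differentiation. For $f_1,\ldots,f_n\in G(A)$ we write $\dlog f_1\cdots\dlog f_n$ in this
form and put
\[\res(f_1,\ldots,f_n)=(-\beta_1,\ldots,-\beta_m).\]
This is multilinear and natural in $A$. It vanishes in each of the following cases: the $f_i$ are all
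monomials; $f_1\equiv1$ modulo $t^{m+1}$; or $f_i+f_{i+1}=1$ for some $i$. From
\[\dlog(1-at^r)=-\sum_{j\ge1}t^{rj}\Bigl(a^{j-1}da+ra^j\,\frac{dt}t\Bigr)\]
we read off, for $a\in A$ and $b_i\in A^\times$,
\begin{equation}\label{resgh}
\begin{aligned}
\res(1-at^r,b_2,\ldots,b_n)&=\gh\bigl(\V_r[a]\cdot\ul b_2\cdots\ul b_n\bigr),\\
\res(t,1-at^r,b_3,\ldots,b_n)&=\gh\bigl(d\V_r[a]\cdot\ul b_3\cdots\ul b_n\bigr).
\end{aligned}
\end{equation}
\end{rz}

\begin{thm}\label{rho}
There is a homomorphism $\rho:K_n(k((t)))\to\W_m\Omega^{n-1}_k$ which vanishes on $U^{m+1}$ and on
monomial symbols, and which satisfies, for $a,b_i\in k^\times$ and $r\ge 1$,
\begin{equation}\label{rhoval}
\begin{aligned}
\rho\{1-at^r,b_2,\ldots,b_n\}&=\V_r[a]\cdot\ul b_2\cdots\ul b_n,\\
\rho\{t,1-at^r,b_3,\ldots,b_n\}&=d\V_r[a]\cdot\ul b_3\cdots\ul b_n.
\end{aligned}
\end{equation}
\end{thm}

\begin{proof}
Let $\pi:A\to k$ be a lifting, $Q$ the fraction field of $A$, and $f_1,\ldots,f_n\in G(A)$. Over $Q$
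the map $\res$ factors through $K_n(Q((t)))/U^{m+1}$, and $\Omega_{A\otimes\Q}$ injects into
$\Omega_Q$. So by lemma \ref{Kgen} and \eqref{resgh} there is an $\omega\in\W_m\Omega_A^{n-1}$ with
\[\gh(\omega)=\res(f_1,\ldots,f_n).\]
By proposition \ref{ghost}, $\pi(\omega)$ does not depend on the choice of $\omega$.

In fact $\pi(\omega)$ depends only on the series $g_i=\pi(f_i)\in k((t))^\times$. Write
$g_i=t^{e_i}\sum_{j\ge0}a_{ij}t^j$ with $a_{i0}\ne0$. Let $A_0$ be the localization of $\Z[x_{ij}]$ at
the kernel of $x_{ij}\mapsto a_{ij}$. It is a lifting of $k$ depending only on the $g_i$, and there is
a homomorphism $A_0\to A$ over $k$ which sends $t^{e_i}\sum_jx_{ij}t^j\in G(A_0)$ to $f_i$. By
naturality we may take for $\omega$ the image of a form chosen over $A_0$.

So we can define $\rho(g_1,\ldots,g_n)=\pi(\omega)$, and compute it with any lifts $f_i\in G(A)$. Fix a
surjective lifting, for example with one variable for each element of $k$. A product of lifts is a lift
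of the product, hence $\rho$ is multilinear. Next lift series coefficient by coefficient, using a
set-theoretic section of $\pi$ which preserves $0$ and $1$. If $g\neq0,1$ has the lift $f$, then $f$
and $1-f$ both lie in $G(A)$. Monomials, the elements $1-at^r$ and series congruent to $1$ modulo
$t^{m+1}$ are lifted to series of the same kind. So the Steinberg relation and all the asserted
properties follow from \ref{res}.
\end{proof}

\section{Additive Chow Groups with Modulus}

In this section we express cycles by symbols and deduce that $\rho$ descends to the additive Chow
groups. We then recall R\"ulling's Witt complex structure, verify its axioms, and prove the theorem.

Let $X_n=\Gm\times(\PP^1\setminus\{1\})^n$ over $k$, with coordinates $(t,y_1,\ldots,y_n)$. Its
\emph{faces} are the divisors $y_i=0$ and $y_i=\infty$, each isomorphic to $X_{n-1}$. Let $Z_n$ be the
group of zero cycles on the complement of the faces.

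\begin{defn}[\cite{BlEs03}, \cite{Ru05}]\label{TH}
An integral closed curve $C\subset X_n$ is \emph{in good position} if it is contained in no face and
none of its points lies on two faces. It has \emph{modulus $(m+1)$} if
\begin{equation}\label{mod}
(m+1)\,v(t)\le\sum_{i=1}^n\max\bigl(v(y_i-1),0\bigr)
\end{equation}
for every place $v$ of $k(C)/k$. This is the inequality $(m+1)[t=0]\le\sum_i[y_i=1]$ between divisors
on the normalized compactification of $C$. The group $\Th$ is the quotient of $Z_{n-1}$ by the
boundaries
\[\partial C=\sum_{i=1}^n(-1)^i\bigl(C\cdot(y_i=0)-C\cdot(y_i=\infty)\bigr)\]
of the curves in good position with modulus $(m+1)$. We abbreviate it to $T_m^{n-1}$.
\end{defn}

\begin{cs}\label{cycles}
Put $\Gamma_n=\bigoplus_PK_n(k(P))$, where $P$ runs over the closed points of $\Gm$. For $L/k$ finite,
$a\in L^\times$ and $\beta\in K_n(L)$, let $\br{a,\beta}_L\in\Gamma_n$ be the element
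$\Nm_{L/k(a)}\beta$, placed at the closed point $t=a$. Define
\[\sigma:Z_n\longrightarrow\Gamma_n,\qquad[z]\mapsto\br{t(z),\{y_1(z),\ldots,y_n(z)\}}_{k(z)}.\]
The theorem of Nesterenko-Suslin and Totaro (\cite{NeSu89}, \cite{To92}) states that, for any field
$F$, the map $[z]\mapsto\Nm_{F(z)/F}\{y_1(z),\ldots,y_n(z)\}$ from the zero cycles on
$(\PP^1_F\setminus\{0,1,\infty\})^n$ to $K_n(F)$ is onto, and that its kernel is generated by the
boundaries of curves in good position in $(\PP^1_F\setminus\{1\})^{n+1}$. We apply it to the fields
$k(P)$. It shows that $\sigma$ is onto, with kernel generated by the boundaries of the curves in good
position which lie in a fibre of $t$. For such curves \eqref{mod} holds trivially. Thus $T^n_m$ is a
quotient of $\Gamma_n$.

By \ref{facts}(a), the map
\[\delta=(\partial_P)_{P\in\Gm}:K_n(k(t))\longrightarrow\Gamma_{n-1}\]
is onto, and its kernel is $K_n(k)+\{t\}K_{n-1}(k)$, the span of the monomial symbols.

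Now let $C\subset X_n$ be in good position and dominate $\Gm$. Then
\begin{equation}\label{bdry}
\sigma(\partial C)=-\delta\bigl(\Nm_{k(C)/k(t)}\{y_1,\ldots,y_n\}\bigr).
\end{equation}
Indeed, let $v$ be a place of $k(C)$ over a point of $\Gm$. If some $y_i$ has the value $1$ at $v$,
then $v$ has no centre on $C$, and $\partial_v\{y_1,\ldots,y_n\}=0$. Otherwise $v$ has a centre on $C$.
All coordinates, except possibly one $y_i$, are then units at $v$, and the tame symbol is
$(-1)^{i-1}v(y_i)$ times the symbol of the values of the other $y_j$. So \eqref{bdry} follows from
\ref{facts}(c) and the formula $\mathrm{ord}_z(y_i)=\sum_{v|z}[k(v):k(z)]\,v(y_i)$ for $z\in C$
(\cite[Example 1.2.3]{Fu84}).
\end{cs}

\begin{prop}\label{theta}
There is a homomorphism $\theta:T_m^{n-1}\to\W_m\Omega_k^{n-1}$ with $\theta\delta=\rho$ on
$K_n(k(t))$.
\end{prop}

\begin{proof}
Since $\rho$ kills the monomial symbols, this equation defines $\theta$ on $\Gamma_{n-1}$. By
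\eqref{bdry} it remains to show that $\rho$ kills $\alpha=\Nm_{k(C)/k(t)}\{y_1,\ldots,y_n\}$ if $C$ has
modulus $(m+1)$. By \ref{facts}(d), the image of $\alpha$ in $K_n(k((t)))$ is a sum of norms of
$\{y_1,\ldots,y_n\}$ from finite extensions $L$ of $k((t))$ containing $k(C)$. The valuation of such an
$L$ with $v(t)=1$ restricts to a multiple of a place of $k(C)$. Hence \eqref{mod} and
$U^c\cdot U^{c'}\subset U^{c+c'}$ give $\{y_1,\ldots,y_n\}\in U^{m+1}K_n(L)$. By proposition
\ref{norm} the image of $\alpha$ lies in $U^{m+1}$, where $\rho$ vanishes.
\end{proof}

\begin{lem}\label{move}
The image of $U^{m+1}K_n(k(t))$ under $\delta$ is zero in $T_m^{n-1}$.
\end{lem}

\begin{proof}
The group in question is generated by symbols $\{u,f_2,\ldots,f_n\}$ with $u\equiv1$ modulo $t^{m+1}$.
By multilinearity and $\{f,f\}=\{f,-1\}$, we may assume that $f_2,\ldots,f_j$ are distinct monic
irreducible polynomials different from $t$, and that the remaining $f_i$ are monomials. We use
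induction on $j\ge1$. For $2\le i\le j$ put
\[u_i=1-\frac{t^{m+1}g_i}{f_i},\qquad g_i=\prod_{2\le l\le j,\ l\ne i}f_l.\]
Since $\{u_i,f_i\}=\{u_i,t^{m+1}g_i\}$, the entry $f_i$ of $\{u_i,f_2,\ldots,f_n\}$ can be replaced by
$\pm t^{m+1}$. So by induction this symbol maps to zero. The function $u_i$ has a simple pole at $f_i=0$
and is a unit at the zeros of $g_i$. Multiplying $u$ by powers of the $u_i$, we may therefore assume
that $u$ is a unit at the zeros of $f_2,\ldots,f_j$.

Now no two entries have a zero or pole at the same point of $\Gm$. If an entry is identically $1$, the
symbol is zero. Otherwise the graph of $(u,f_2,\ldots,f_n)$ defines a curve in $X_n$ in good position,
with modulus $(m+1)$ and function field $k(t)$, and we conclude by \eqref{bdry}.
\end{proof}

\begin{defn-prop}[cf.\ \cite{Ru05}]\label{ops}
Consider the morphisms
\[\mu\bigl((t,y),(t',y')\bigr)=(tt',y,y'),\qquad\Delta(t,y)=(t,t,y),\qquad\varphi_r(t,y)=(t^r,y),\]
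where $\Delta$ is a closed immersion of the open set $t\neq1$ of $X_n$ into $X_{n+1}$. The operations
\[x*x'=\mu_*(x\times x'),\qquad\sD x=-\Delta_*(x|_{t\ne1}),\qquad\sF_r=\varphi_{r*},\qquad
  \sV_r=\varphi_r^*\]
on zero cycles descend to the groups $T^\bullet_m$. Together with the projections
$\R:T^\bullet_{m+1}\to T^\bullet_m$ and the maps
\[\lambda:\W_m(k)\longrightarrow T^0_m,\qquad(\text{class of }f\in1+tk[t])\mapsto\Div f,\]
they make $(T^\bullet_m)_m$ a Witt complex over $k$.
\end{defn-prop}

\begin{proof}
\emph{The maps are well defined.} For $\lambda$ this is lemma \ref{move} with $n=1$. Multiplication by
a closed point and the maps $\sD$, $\sF_r$, $\sV_r$ are composed of flat pull-backs and finite
push-forwards, so they apply to curves as well. The coordinates $y_i$ which they add never take the
values $0$ or $\infty$. Hence they preserve good position, and by \cite[Proposition 2.3]{Fu84}, which
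holds on the level of cycles for proper intersections, they commute with $\partial$ up to sign.

Let $C'$ be a component of the image of a curve $C$. The fields $k(C)$ and $k(C')$ have a common finite
extension in which the $y$-coordinates of $C$ are among those of $C'$. In the four cases the coordinate
$t'$ of $C'$ satisfies, respectively,
\[t'=at\ \ (a\ne0\text{ algebraic over }k),\qquad t'=t,\qquad t'=t^r,\qquad t'^{\,r}=t.\]
As \eqref{mod} is homogeneous in $v$, it can be tested in this extension. So the first two operations
preserve the modulus, $\sF_r$ takes modulus $r(m+1)$ to $(m+1)$, and $\sV_r$ does the reverse.

\emph{Relations which hold for cycles.} These can be checked over an algebraic closure, since base
change is injective on cycles and commutes with the operations. There
\[(a,b)*(a',b')=(aa',b,b'),\qquad\sF_r(a,b)=(a^r,b),\qquad\sV_r(a,b)=\sum_{\alpha^r=a}(\alpha,b),\]
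the roots being counted with multiplicity. From this one reads off that $*$ is associative with unit
the point $1\in X_0$, that $\sF_r$ is a ring homomorphism, and that \ref{witt}(i)--(iii) hold. For
$a\ne0$ the cycle $\lambda[a]$ is the point $a^{-1}$. Thus
\[\lambda[ab]=\lambda[a]*\lambda[b],\qquad\sF_r\lambda[a]=\lambda[a^r],\qquad
  \lambda\V_r[a]=\Div(1-at^r)=\sV_r\lambda[a].\]
On both sides, these rules and (i)--(iii) determine the products of the generators $\V_r[a]$ and their
images under Frobenius and Verschiebung. So $\lambda$ is a ring homomorphism compatible with these maps.

\emph{The remaining relations.} If $\beta=\{b_1,\ldots,b_n\}$ with all $b_i\ne1$, then $\br{a,\beta}_L$
is the class of the push-forward of $\Spec L$ under $(a,b_1,\ldots,b_n)$. Therefore in $T_m^\bullet$
\begin{equation}\label{formulas}
\begin{gathered}
\br{a,\beta}_L*\br{a',\beta'}_{L'}=\sum_il_i\br{aa',\beta\beta'}_{L_i},\qquad
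\sD\br{a,\beta}_L=-\br{a,\{a\}\beta}_L,\\
\sF_r\br{a,\beta}_L=\br{a^r,\beta}_L,\qquad
\sV_r\br{a,\beta}_L=\sum_je_j\br{\alpha_j,\beta}_{L(\alpha_j)}.
\end{gathered}
\end{equation}
Here the $L_i$ and $l_i$ are the residue fields and lengths of the local factors of $L\otimes_kL'$, and
$\alpha_j$ is a root of the $j$-th irreducible factor of $Y^r-a\in L[Y]$, which has multiplicity $e_j$.

Graded commutativity is now clear. The Leibniz rule follows from $\{aa'\}=\{a\}+\{a'\}$, and the last
two relations in (iv) from $\{a^r\}=r\{a\}$. For $a\ne0$ both sides of (v) equal $\br{a^{-r},\{a\}}_k$,
and for $a=0$ both vanish. Finally, all elements $\br{a,\{-1\}\beta}_L$ are zero in $T^\bullet_m$. This
is trivial in characteristic $2$. In any other characteristic they are killed by $2$, which is
invertible in the $\W_m(k)$-algebra $T_m^\bullet$. Hence $\sD\sD=0$, because $\{a,a\}=\{-1,a\}$, and
$\sF_r\sD\sV_r=\sD$, because $\prod_j\Nm_{L(\alpha_j)/L}(\alpha_j)^{e_j}=(-1)^{r-1}a$.
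\end{proof}

\begin{thm}\label{main}
Let $k$ be a field and $n,m\ge1$. The map
\[\vartheta:\W_m\Omega_k^{n-1}\longrightarrow\Th\]
given by \ref{ops} and the universal property is an isomorphism, with inverse $\theta$.
\end{thm}

\begin{proof}
By \eqref{formulas} we have $\vartheta(\dlog[b])=\br{1,\{b\}}_k$, and right multiplication by this
element sends $\br{a,\beta}_L$ to $\br{a,\beta\{b\}}_L$. Moreover
$\vartheta(\V_r[a])=\delta\{1-at^r\}$ and $\sD\delta\{f\}=\delta\{t,f\}$. So for $a,b_i\in k^\times$
\begin{align*}
\vartheta\bigl(\V_r[a]\cdot\ul b_2\cdots\ul b_n\bigr)&=\delta\{1-at^r,b_2,\ldots,b_n\},\\
\vartheta\bigl(d\V_r[a]\cdot\ul b_3\cdots\ul b_n\bigr)&=\delta\{t,1-at^r,b_3,\ldots,b_n\}.
\end{align*}
The forms on the left span $\W_m\Omega^{n-1}_k$ by lemma \ref{gen}. Hence $\theta\delta=\rho$ and
\eqref{rhoval} give $\theta\vartheta=\id$. The map $\delta:K_n(k(t))\to T_m^{n-1}$ is onto and kills
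the monomial symbols and $U^{m+1}$ (lemma \ref{move}). By lemma \ref{Kgen}, with $A=Q=k$, the classes
on the right therefore span $T_m^{n-1}$. So $\vartheta$ is surjective.
\end{proof}

It remains to express $\theta$ by traces. The trace of \cite{Ru05} has the properties in the following
statement, so by uniqueness $\theta$ is the map defined there.

\begin{cor}\label{trace}
For the finite extensions $L/k$ of fields of a given characteristic, there is a unique transitive
system of maps of differential graded $\W_\bullet\Omega_k$-modules
\[\Tr_{L/k}:\W_\bullet\Omega_L\longrightarrow\W_\bullet\Omega_k\]
which commute with $\R$, $\F_r$, $\V_r$ and are given on Witt vectors by the norm of power series. For
a closed point $z\in X_{n-1}$ outside the faces, with coordinates $(a,b_1,\ldots,b_{n-1})$,
\[\theta[z]=\Tr_{k(z)/k}\bigl([a]^{-1}\dlog[b_1]\cdots\dlog[b_{n-1}]\bigr).\]
\end{cor}

\begin{proof}
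The projections $q:X_{n,L}\to X_{n,k}$ are finite and flat and preserve the coordinates. As in
\ref{ops}, $q_*$ and $q^*$ descend to the additive Chow groups, and $q^*$ is a map of Witt complexes
over $k$. Already on cycles, $q_*$ is transitive, commutes with $\sD$, $\sF_r$, $\sV_r$, and satisfies
$q_*(q^*x*x')=x*q_*x'$ and $q_*\Div f=\Div\Nm(f)$ (\cite[1.4, 1.7, 1.10]{Fu84}). So
$\Tr_{L/k}=\theta_kq_*\vartheta_L$ has the required properties. The cycle $[z]$ is the push-forward of
the $k(z)$-rational point $(a,b_1,\ldots,b_{n-1})$, whose class is
$\vartheta_{k(z)}([a]^{-1}\ul b_1\cdots\ul b_{n-1})$. This gives the formula.

For uniqueness we may assume $L=k(y)$, $y\ne0$. By lemma \ref{gen} with $M=k^\times y^\Z$, the
differential graded $\W_m\Omega_k$-module $\W_m\Omega_L$ is generated by the elements $w$ and $w\ul y$
with $w\in\W_m(L)$. Since $y$ is algebraic, $L$ is spanned by the $cy^j$ with $c\in k$ and $j\ge1$, so
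we may take $w=\V_r[cy^j]$. Then $w\ul y=\V_r([c]\F_jd[y])$, whose trace must be
$\V_r([c]\F_jd\,\Tr_{L/k}[y])$.
\end{proof}

\end{document}
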